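\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\ep}{\epsilon}
\newcommand{\ee}{\mathfrak e}
\newcommand{\mm}{\mathbf m}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tV}{\widetilde V}
\newcommand{\tU}{\widetilde U}

\begin{document}
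\title{Vanishing capillary limit for the compressible Navier-Stokes-Korteweg system in two and three dimensions with large discontinuous data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We justify the vanishing capillary limit of the compressible Navier-Stokes-Korteweg system with constant viscosities, in two- and three-dimensional bounded domains with no-slip walls and on the torus. The target may be any Navier-Stokes solution of Hoff type. Its density is only assumed bounded, so it may jump and vanish on arbitrary measurable sets, and its velocity need not be Lipschitz. The pressure need not be monotone and grows like $\rho^\gamma$, $\gamma\ge2$, at infinity. For well-prepared data of any size, every dissipative solution of the capillary system converges to the target on the whole lifespan of the latter. The convergence follows from a H\"older stability estimate that is uniform in the capillary coefficient. The proof combines a pressure corrector, a comparison of particle paths and a space-time Lipschitz truncation.
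\end{abstract}

\noindent{\small\textbf{Keywords:} Navier-Stokes-Korteweg system, vanishing capillary limit, no-slip condition, discontinuous density, vacuum, non-monotone pressure.}

\smallskip
\noindent{\small\textbf{AMS Subject Classification (2020):} 35Q35, 35B25, 76N10.}

\section{Introduction}

The description of a liquid-vapour interface as a thin layer with a large density gradient goes back to van der Waals \cite{vdW}. The associated stress was proposed by Korteweg \cite{Ko} and put on a thermodynamic basis by Dunn and Serrin \cite{DS}. With a constant capillary coefficient $\ep>0$, it leads to the Navier-Stokes-Korteweg (NSK) system
\begin{equation}\label{NSK}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)+\nabla P(\rho)=Lu+\ep\rho\nabla\Delta\rho,\\
&u=0,\quad \sqrt\ep\,\partial_n\rho+\sigma'(\rho)=0\quad\text{on }\partial\Omega,\\
&(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0).
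\end{aligned}\right.
\end{equation}
Here $\Omega$ is a smooth bounded domain of $\mathbb R^d$ or the torus $\mathbb T^d$, with $d\in\{2,3\}$. The viscous operator is $L=\mu\Delta+(\mu+\lambda)\nabla\dv$, where $\mu>0$ and $2\mu+d\lambda\ge0$, and we put $\nu=2\mu+\lambda$. The wall energy $\sigma\in C^2([0,\infty))$ is such that $\sigma(s)$ and $s\sigma'(s)$ are bounded. The choice $\sigma=0$ gives the Neumann condition. On the pressure we assume
\begin{equation}\label{P}
\begin{gathered}
P\in C^1([0,\infty)),\quad P(0)=0,\quad sP'(s)\text{ is locally Lipschitz on }[0,\infty),\\
\lim_{s\to\infty}s^{-\gamma}P(s)\in(0,\infty)\quad\text{for some }\gamma\ge2 .
\end{gathered}
\end{equation}
No monotonicity is required, so laws with a spinodal region are included. Setting $\ep=0$ gives the compressible Navier-Stokes (NS) system
\begin{equation}\label{NS}
\left\{\begin{aligned}
&r_t+\dv(rU)=0,\\
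&(rU)_t+\dv(rU\otimes U)+\nabla P(r)=LU,\\
&U|_{\partial\Omega}=0,\qquad (r,rU)|_{t=0}=(r_0,r_0U_0).
\end{aligned}\right.
\end{equation}

For the limit from \eqref{NSK} to \eqref{NS}, Bian, Yao and Zhu \cite{BYZ} treated smooth solutions near a constant state in $\mathbb R^3$. Burtea and Haspot \cite{BH} allowed discontinuous densities on the real line, for suitably related density-dependent coefficients. Recently, Ling, Wen and Zhao \cite{LWZ} considered a bounded interval with large smooth data away from vacuum. They constructed the boundary layers and obtained $L^\infty$ rates that are optimal for the density. Their work is the starting point of the present paper.

For limits towards the Euler system, see Charve and Haspot \cite{CH} and Germain and LeFloch \cite{GL} in one dimension. In several dimensions, Giesselmann, Lattanzio and Tzavaras \cite{GLT} developed the relative energy method for Korteweg fluids, and boundaries were considered in \cite{AC,AV}. These multi-dimensional results need a regular target.

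Concerning well-posedness, local strong solutions in bounded domains are due to Kotschote \cite{K08}. Global large solutions are known for special density-dependent viscosities \cite{AS,BDL,GHMZ}. For constant coefficients one works with dissipative solutions, see \cite{EGLOS}. For \eqref{NS}, solutions with merely bounded density were constructed by Hoff \cite{H95}, Desjardins \cite{De} and Danchin and Mucha \cite{DM}. They lie outside the classical weak-strong theory \cite{F19,FJN}. Their uniqueness was studied in \cite{DM,H06} and very recently by Pescatore and Violini \cite{PV} and Hong, Peng and Zhu \cite{HPZ}. These papers concern $\ep=0$.

The NSK model is meant to describe interfaces that become density jumps as $\ep\to0$. To our knowledge, the limit has not been justified in several dimensions either for such targets or with no-slip walls. We treat both at once.

The notions of solution and the existence results are given in Sections \ref{s11} and \ref{s12}, and the main result in Section \ref{s13}. Sections \ref{s14} and \ref{s15} introduce the error system and explain the method. Section \ref{s2} collects the tools, and Section \ref{s3} contains the proof. Dissipative solutions are constructed in Appendix \ref{app}.

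\subsection*{Notation}
\noindent(1) $\|\cdot\|_p$ and $\|\cdot\|_{k,p}$ are the norms of $L^p(\Omega)$ and $W^{k,p}(\Omega)$. We write $L^p_TX=L^p(0,T;X)$ and $\int f=\int_\Omega f\,dx$.

\smallskip\noindent(2) $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. On $\mathbb T^d$ we put $\delta\equiv1$ and $W_0^{1,p}=W^{1,p}$, and we drop all boundary terms.

\smallskip\noindent(3) $a(u,v)=\int\big(\mu\nabla u:\nabla v+(\mu+\lambda)\dv u\,\dv v\big)$, so that $a(u,u)\ge\mu\|\nabla u\|_2^2$.

\smallskip\noindent(4) $Mf$ is the Hardy-Littlewood maximal function in $x$ of $|f|$, extended by zero outside $\Omega$.

\smallskip\noindent(5) Constants $C,c>0$ may depend on $\Omega,T,\mu,\lambda,P,\sigma$ and $(r,U)$. They never depend on $\ep$, on the solution of \eqref{NSK}, or on the parameter $\alpha$ used below.

\subsection{Notions of solution}\label{s11}
Let $\Pi(s)=s\int_1^sP(\tau)\tau^{-2}d\tau$ and
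\[
E(\rho,u)=\int\Big(\frac12\rho|u|^2+\Pi(\rho)+\frac\ep2|\nabla\rho|^2\Big)+\sqrt\ep\int_{\partial\Omega}\sigma(\rho).
\]
If $\rho$ is smooth and satisfies the boundary condition in \eqref{NSK}, and if $\varphi|_{\partial\Omega}=0$, then $\ep\int\rho\nabla\Delta\rho\cdot\varphi$ equals
\[
\cK(\varphi):=\ep\int\Big(\nabla\rho\otimes\nabla\rho:\nabla\varphi+\frac12|\nabla\rho|^2\dv\varphi+\rho\nabla\rho\cdot\nabla\dv\varphi\Big)+\sqrt\ep\int_{\partial\Omega}\rho\sigma'(\rho)\dv\varphi .
\]
Let $\cT$ be the set of vector fields $\varphi\in L^\infty_TH_0^1\cap L^1_TW^{2,4}$ with $\varphi_t\in L^2_TL^2$. Note that $\cT\subset C([0,T];L^4)$ and $W^{2,4}\subset C^1(\overline\Omega)$.

\begin{Definition}\label{dis}
Let $0\le\rho_0\in H^1\cap L^\gamma$, $\rho_0\not\equiv0$ and $\sqrt{\rho_0}u_0\in L^2$. We call $(\rho,u)$ a \emph{dissipative solution} of \eqref{NSK} on $[0,T]$ if the following hold.

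(i) $0\le\rho\in L^\infty_T(H^1\cap L^\gamma)\cap C([0,T];L^2)$, $u\in L^2_TH^1_0$, $\sqrt\rho u\in L^\infty_TL^2$ and $\rho(0)=\rho_0$. The continuity equation holds in distributions after extension by zero.

(ii) There are $\cD\in L^\infty(0,T)$ and a weakly-$*$ measurable family of matrix-valued measures $\cR(t)$ on $\overline\Omega$, with $|\cR(t)|(\overline\Omega)\le3\gamma\cD(t)$, such that for a.e.\ $t$
\begin{equation}\label{en}
E(\rho,u)(t)+\cD(t)+\int_0^ta(u,u)\,ds\le E(\rho_0,u_0)
\end{equation}
and, for all $\varphi\in\cT$,
\begin{equation}\label{mom}
\begin{aligned}
\int(\rho u\cdot\varphi)(t)-\int\rho_0u_0\cdot\varphi(0)=\int_0^t\Big[&\int\big(\rho u\cdot(\varphi_t+u\cdot\nabla\varphi)+P(\rho)\dv\varphi\big)\\
&-a(u,\varphi)+\cK(\varphi)+\langle\cR,\nabla\varphi\rangle\Big]ds .
\end{aligned}
\end{equation}
\end{Definition}

This follows the pattern of \cite{EGLOS,FGSW}. Strong solutions and finite-energy weak solutions correspond to $\cR=0$ and $\cD=0$.

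\begin{Definition}\label{hoff}
Let $0\le r_0\in L^\infty$, $r_0\not\equiv0$ and $U_0\in H_0^1$. A \emph{Hoff solution} on $[0,T]$ is a distributional solution of \eqref{NS} with $r\in C([0,T];L^2)$ and $rU\in C_w([0,T];L^2)$, such that
\[
0\le r\in L^\infty_TL^\infty,\qquad U\in L^\infty_TH^1_0,\qquad \sqrt r\,\dot U\in L^2_TL^2,\qquad \sqrt t\,\dot U\in L^2_TH^1_0,
\]
where $\dot U=U_t+U\cdot\nabla U$.
\end{Definition}

By Hardy's inequality, the continuity equation for $r$ also holds after extension by zero. The momentum equation reads $r\dot U+\nabla P(r)=LU$. The field $U$ is weakly continuous in $H^1$ on $(0,T]$, and we set $U(0)=U_0$.

\subsection{Well-posedness}\label{s12}
\begin{Proposition}\label{exNSK}
For all $\ep,T>0$ and all data as in Definition \ref{dis}, system \eqref{NSK} has a dissipative solution on $[0,T]$.
\end{Proposition}

The proof is in Appendix \ref{app}. For the target system we quote two known results.

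\begin{Proposition}\label{exNS}
Let $P(s)=As^\gamma$ with $A>0$.

{\rm(i) (\cite{CCK,SWZ})} Let $\Omega\subset\mathbb R^3$ be bounded, $0\le r_0\in W^{1,6}$, $r_0\not\equiv0$, $U_0\in H^2\cap H_0^1$ and $LU_0-\nabla P(r_0)\in\sqrt{r_0}\,L^2$. Then \eqref{NS} has a unique maximal strong solution on an interval $[0,T^*)$. For every $T<T^*$ it is a Hoff solution with $r\in L^\infty_TW^{1,6}$. If $\lambda<7\mu$ and $T^*<\infty$, then $r$ is unbounded on $(0,T^*)\times\Omega$.

{\rm(ii) (\cite{DM})} Let $\Omega$ be the unit torus $\mathbb T^2$ and $K>0$. Let $0\le r_0\in L^\infty$ and $U_0\in H^1$ satisfy $\int r_0=1$, $\int r_0U_0=0$ and $\|\dv U_0\|_2\le K\nu^{-1/2}$. If $\nu$ exceeds a threshold depending on $K,P,\mu$ and the norms of the data, then \eqref{NS} has a global solution which is a Hoff solution on every $[0,T]$.
\end{Proposition}

\subsection{Main result}\label{s13}
For a Hoff solution and $0<h\le1$, put
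\[
\omega(h)=\sup_{0\le t\le T}\ \inf_{f\in H^1}\Big(\|r(t)-f\|_2^2+h\big(1+\|f\|_{H^1}\big)\Big).
\]
Since $r([0,T])$ is compact in $L^2$, we always have $\omega(h)\to0$ as $h\to0$. If $r\in L^\infty_TH^s$ with $0<s\le1$, mollification at scale $h$ gives $\omega(h)\le Ch^s$.

\begin{Theorem}\label{main}
Assume \eqref{P}, and let $(r,U)$ be a Hoff solution of \eqref{NS} on $[0,T]$. There are $\theta,\ee_0\in(0,1)$ and $C>0$, independent of $\ep$, with the following property. If $(\rho,u)$ is any dissipative solution of \eqref{NSK} on $[0,T]$ and
\begin{equation}\label{data}
\ee:=\|\rho_0-r_0\|_\gamma+\|\sqrt{\rho_0}(u_0-U_0)\|_2^2+\ep\|\nabla\rho_0\|_2^2+\ep\le\ee_0,
\end{equation}
then
\begin{equation}\label{res1}
\esssup_{0<t<T}\Big(\|\sqrt\rho(u-U)\|_2^2+\|\rho-r\|_{(H^1)^*}^2+\ep\|\nabla\rho\|_2^2+\cD\Big)+\|u-U\|_{L^2_TL^6}^2\le C\ee^\theta
\end{equation}
and
\begin{equation}\label{res2}
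\|\rho-r\|_{L^\infty_TL^2}^2+\|u-U\|_{L^2_TH^1}^2\le C\omega(\ee^\theta).
\end{equation}
\end{Theorem}

Data with $\ee\to0$ always exist. One may take $u_0=U_0$ and let $\rho_0$ be a mollification of $r_0$ at scale $\ep^{1/4}$. If $r_0\in H^s$ for some $s>0$, for instance if $r_0$ has bounded variation, then $\ee$ is bounded by a positive power of $\ep$. Theorem \ref{main} and Propositions \ref{exNSK} and \ref{exNS} give the following statement at once.

\begin{Corollary}\label{cor}
Let $P(s)=As^\gamma$ with $\gamma\ge2$.

{\rm(i)} In the setting of Proposition \ref{exNS}(i), let $T<T^*$ and $(\rho_0,u_0)=(r_0,U_0)$. As $\ep\to0$, all dissipative solutions converge to $(r,U)$ in $L^\infty_TL^2\times L^2_TH^1$ at an algebraic rate. In particular, if $\lambda<7\mu$, the limit holds as long as $r$ stays bounded.

{\rm(ii)} In the setting of Proposition \ref{exNS}(ii), all dissipative solutions with $\ee\to0$ converge to $(r,U)$ in $L^\infty_TL^2\times L^2_TH^1$ for every $T<\infty$.
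\end{Corollary}

\begin{Remark}
If $P$ is non-monotone and $r$ jumps between two phases, Theorem \ref{main} is a sharp interface limit at fixed viscosity and Mach number. No regularity of the interface is used.
\end{Remark}

\begin{Remark}
We do not claim that $\theta$ is optimal, and we do not recover the boundary layer expansion or the $L^\infty$ rates of \cite{LWZ}. The defect $\cR$ is shown to be $O(\ee^\theta)$, but not to vanish for fixed $\ep$. The restriction $\gamma\ge2$ serves only to control large values of $\rho$. For solutions whose densities are bounded uniformly in $\ep$, one may modify $P$ at infinity, and then every law $As^\gamma$ with $\gamma\ge1$ is covered.
\end{Remark}

\subsection{Error system}\label{s14}
Fix $R\ge3\|r\|_{L^\infty_TL^\infty}+1$ such that $P>0$ on $[R,\infty)$. Take a smooth $0\le\chi\le1$ equal to $1$ on $[0,R]$ and to $0$ on $[2R,\infty)$. Put
\[
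P_1=\chi P,\qquad P_2=(1-\chi)P,\qquad \Pi_i(s)=s\int_1^s\frac{P_i(\tau)}{\tau^2}d\tau,\qquad b(s)=P_1(s)-sP_1'(s).
\]
The functions $P_1$ and $b$ are bounded, Lipschitz and vanish at $0$. The functions $P_2$ and $\Pi_2$ are nonnegative, vanish on $[0,R]$ and satisfy
\begin{equation}\label{P2}
P_2(s)+\Pi_2(s)\le Cs^\gamma\le C(\Pi_2(s)+s)\qquad(s\ge R).
\end{equation}

For $f\in L^2$ let $\cZ[f]\in H_0^1$ solve $L\cZ[f]=\nabla f$, with zero mean on $\mathbb T^d$. Thus
\begin{equation}\label{Z}
a(\cZ[f],v)=\int f\dv v\qquad(v\in H_0^1).
\end{equation}
We set $H[f]=\nu\dv\cZ[f]-f$ and
\[
Z=\cZ[P_1(\rho)],\quad Z^r=\cZ[P(r)],\quad q=P_1(\rho)-P(r),\quad z=Z-Z^r=\cZ[q],\quad V=U-Z^r .
\]
Then $LV=r\dot U$. Elliptic regularity (Lemma \ref{ell}) and interpolation give
\begin{equation}\label{V}
\|V\|_{H^1}\le C,\quad \|V\|_{H^2}\le C(1+\|\sqrt r\dot U\|_2),\quad \|V\|_{2,4}\le C\big(1+\|\sqrt r\dot U\|_2^{1/4}\|\dot U\|_{H^1}^{3/4}\big).
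\end{equation}
By H\"older's inequality, $\int_0^t\|V\|_{2,4}ds\le Ct^{1/8}$. Taking $\ee_0<T^2/4$, we may therefore fix a time $t_0$ with
\begin{equation}\label{t0}
\sqrt\ee<t_0<2\sqrt\ee,\qquad \|V(t_0)\|_{2,4}\le Ct_0^{-7/8}.
\end{equation}
Let $\tV(t)=V(\max\{t,t_0\})$, and define the velocity error $w$ by
\[
u=\tU+w,\qquad \tU=\tV+Z .
\]
Denote by $\Gamma=\nu\dv V+H[P(r)]$ the effective viscous flux of the target. The definitions and the renormalized continuity equations \cite{DL} yield
\begin{equation}\label{err}
\left\{\begin{aligned}
&u-U=w+z+(\tV-V),\\
&\nu\dv u=\nu\dv(w+\tV-V)+H[q]+P_1(\rho)+\Gamma,\qquad \nu\dv U=P(r)+\Gamma,\\
&q_t+\dv\big(qU+P_1(\rho)(u-U)\big)=b(\rho)\dv u-b(r)\dv U .
\end{aligned}\right.
\end{equation}
The last equation holds against test functions that need not vanish on $\partial\Omega$. The error energy is
\[
\cE(t)=\int\Big(\frac12\rho|w|^2+\Pi_2(\rho)+\frac\ep2|\nabla\rho|^2\Big)+\cD(t).
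\]

\subsection{Difficulties and innovations}\label{s15}
The first difficulty is the roughness of $r$. Moving a jump by a distance $h$ changes $r$ and $\nabla U$ by about $\sqrt h$ in $L^2$, so the usual relative energy does not obey a Gronwall inequality. We use the splitting $U=V+Z^r$, which comes from the effective flux theory \cite{H95,SWZ}, but we insert the pressure of the \emph{capillary} fluid in the corrector. Afterwards only negative norms of the density error occur. We control them by comparing particle paths, in the spirit of \cite{CDL,H06,Lo}. A splitting of non-monotone pressures was used in \cite{F19}.

The second difficulty is the wall. It produces the terms $H[q]$ and $\curl z$, which are trivial on the torus. They are harmonic, and we show that they are bounded by the displacement of the particles divided by $\delta$ (Lemma \ref{Lz}).

The main difficulty is the capillary stress. It is controlled only in $L^1$, whereas $\nabla Z$ is controlled only in $BMO$, so their product cannot be estimated. We replace $Z$ by a Lipschitz truncation, in the sense of Acerbi and Fusco \cite{AF}, at height $\log(1/\alpha)$. The truncation is performed in space-time with very different scales in $t$ and $x$, so that it changes the time derivative only by $O(\alpha)$. We then smooth it at the capillary length $\sqrt\ep$, and the capillary energy itself pays for the smoothing error. Choosing $\alpha$ as a power of the current error gives an Osgood inequality, as in Chemin's inviscid limit for bounded vorticity \cite{Ch}.

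\section{Preliminaries}\label{s2}

\begin{Lemma}\label{ell}
Let $1<p<\infty$.

{\rm(i)} The solution $\psi\in W_0^{1,p}$ of $-L\psi=f$ satisfies $\|\psi\|_{2,p}\le C_p\|f\|_p$. (On $\mathbb T^d$ we subtract the mean of $f$ and take $\psi$ of zero mean.) Moreover,
\[
\|\cZ[f]\|_{1,p}\le C_p\|f\|_p,\qquad \|\cZ[f]\|_{H^2}\le C\|\nabla f\|_2,\qquad \|\cZ[f]\|_{1,p}\le Cp\|f\|_\infty\quad(p\ge2).
\]

{\rm(ii)} The functions $H[f]$ and $\curl\cZ[f]$ are harmonic, and $H$ is self-adjoint on $L^2$. Every harmonic $h$ satisfies $\|\delta\nabla h\|_p\le C_p\|h\|_p$.

{\rm(iii)} Let $f\in W^{1,1}_{loc}$ and let $h$ be harmonic. For $x,y$ outside a null set with $|x-y|\le\delta(y)/4$,
\begin{align}
|f(x)-f(y)|&\le C|x-y|\big(M\nabla f(x)+M\nabla f(y)\big),\label{pw1}\\
|f(x)-f(y)|&\le C\frac{|x-y|}{\delta(y)}\big(M(\delta\nabla f)(x)+M(\delta\nabla f)(y)\big),\label{pw2}\\
|h(x)-h(y)|&\le C\frac{|x-y|}{\delta(y)}Mh(y).\label{pw3}
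\end{align}
If $\partial\Omega\ne\emptyset$ and $f\in H_0^1$, then $|f|\le C\delta\,M\nabla f$ a.e.
\end{Lemma}
\begin{proof}
The $L^p$ estimates in (i) are classical. The last one follows from the John-Nirenberg inequality and the bound $\|\nabla\cZ[f]\|_{BMO}\le C\|f\|_\infty$, for which see \cite{Acq} and \cite[Section 2]{SWZ}.

Applying $\dv$ and $\curl$ to $L\cZ[f]=\nabla f$ gives the harmonicity. Self-adjointness follows from $\int k\dv\cZ[f]=a(\cZ[k],\cZ[f])$. The bound on $\delta\nabla h$ and \eqref{pw3} follow from the interior gradient estimate.

Inequality \eqref{pw1} is the usual maximal estimate. It involves only balls of radius at most $2|x-y|$, on which $\delta$ is comparable to $\delta(y)$, and this gives \eqref{pw2}. The last assertion is the pointwise Hardy inequality \cite{Ha}.
\end{proof}

We shall use the following consequence of Chebyshev's inequality:
\begin{equation}\label{exp}
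\|f\|_p\le Cp\ \text{ for all }p\ge2\quad\Longrightarrow\quad|\{|f|>\Lambda\}|\le Ce^{-c\Lambda}\ \text{ for }\Lambda\ge1 .
\end{equation}
Maximal operators preserve the hypothesis of \eqref{exp}, because they are bounded on $L^p$ uniformly in $p\ge2$.

\begin{Lemma}\label{heat}
Let $0<\ep\le1$, and let $S=e^{\ep\Delta}$ be the Dirichlet (or periodic) heat semigroup at time $\ep$. Then $S$ is a contraction on every $L^p$, and for $v$ vanishing on $\partial\Omega$,
\begin{gather*}
\|\nabla Sv\|_p+\sqrt\ep\|\nabla^2Sv\|_p\le C_p\|\nabla v\|_p\qquad(2\le p\le\infty),\\
\|v-Sv\|_p\le C_p\sqrt\ep\|\nabla v\|_p\qquad(1<p<\infty),\\
\|v-Sv\|_{H^1}+\sqrt\ep\|Sv\|_{H^2}\le C\sqrt\ep\|v\|_{H^2}.
\end{gather*}
\end{Lemma}
\begin{proof}
For $p<\infty$ these are the standard bounds for an analytic semigroup, since the domain of $(1-\Delta)^{1/2}$ in $L^p$ is $W_0^{1,p}$. For $p=\infty$, compare each component with $v(x_0)\pm\|\nabla v\|_\infty(|x-x_0|^2+2ds)^{1/2}$. This gives $\|e^{s\Delta}v-v\|_\infty\le C\sqrt s\|\nabla v\|_\infty$. The interior and boundary derivative estimates for the heat equation at scale $\sqrt\ep$ then give the claim.
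\end{proof}

\begin{Lemma}\label{trunc}
Let $Z\in L^\infty_TH_0^1$ satisfy $\|Z\|_{L^\infty_TW^{1,p}}\le C_*p$ for all $p\ge2$, and $\|Z_t\|_{L^2_TL^6}\le C_*$. There are $\alpha_0\in(0,e^{-2})$ and $C$, depending only on $C_*,\Omega,T$, with the following property. For $0<\alpha\le\alpha_0$ there is a Lipschitz field $Z^\alpha$ on $[0,T]\times\overline\Omega$, vanishing on $\partial\Omega$, such that $|\nabla Z^\alpha|\le C\log(1/\alpha)$ and
\[
\|\nabla(Z-Z^\alpha)\|_{L^{12}_TL^{12}}+\|\partial_t(Z-Z^\alpha)\|_{L^1_TL^4}+\|Z-Z^\alpha\|_{L^\infty_TL^4}\le C\alpha .
\]
\end{Lemma}
\begin{proof}
Extend $Z$ by zero outside $\Omega$, and to $t\in\mathbb R$ by reflection and a cut-off. Let $\mathbf M$ be $M$ followed by the maximal operator in $t$. It dominates the averages over space-time cylinders of every shape. By the Fefferman-Stein inequality \cite{FS}, it is bounded on $L^2(\mathbb R;L^6)$.

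Put $K=\alpha^{-24}$ and $\Lambda=N\log(1/\alpha)$. In $\mathbb R\times\Omega$ consider
\[
B_1=\{\mathbf M\nabla Z>\Lambda\},\qquad B_2=\{\mathbf MZ_t>K\},\qquad B=B_1\cup B_2 .
\]
By \eqref{exp} we can fix $N$ so that $|B_1|\le C\alpha^{100}$. Also $|B_2|\le CK^{-2}$, and hence $|B|\le C\alpha^{48}$.

Apply the maximal estimate \eqref{pw1} in the space-time variables $(Kt,\Lambda x)$. For Lebesgue points outside $B$ it gives
\[
|Z(t,x)-Z(t',x')|\le C\big(K|t-t'|+\Lambda|x-x'|\big).
\]
In a bounded domain $|Z|\le C\Lambda\delta$ a.e.\ outside $B$, so this inequality persists when $x'\notin\Omega$. Let $Z^\alpha$ be the componentwise McShane extension of $Z$ from these points, for the metric on the right. Then $Z^\alpha=0$ outside $\Omega$, $Z^\alpha=Z$ a.e.\ outside $B$, $|\nabla Z^\alpha|\le C\Lambda$ and $|Z_t^\alpha|\le CK$. Therefore
\[
\|\nabla(Z-Z^\alpha)\|_{L^{12}_TL^{12}}\le\|(|\nabla Z|+C\Lambda)1_B\|_{L^{12}_TL^{12}}\le C\Lambda|B|^{1/24}\le C\alpha .
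\]
Next,
\[
|\partial_t(Z-Z^\alpha)|\le(|Z_t|+CK)1_B\le CK1_{B_1}+CK^{-1/2}(\mathbf MZ_t)^{3/2}.
\]
The $L^1_TL^4$ norm of the right-hand side is at most $CK\alpha^{25}+CK^{-1/2}\int_0^T\|\mathbf MZ_t\|_6^{3/2}dt\le C\alpha$.

Finally, if $\alpha_0$ is small, there is a time at which $Z-Z^\alpha$ vanishes at some point and $\|\nabla(Z-Z^\alpha)\|_{12}\le C\alpha$. At that time $\|Z-Z^\alpha\|_\infty\le C\alpha$ by Morrey's inequality. Integration in time gives the $L^\infty_TL^4$ bound.
\end{proof}

\begin{Lemma}\label{paths}
Let $0\le f\in L^\infty_TL^6\cap C([0,T];L^2)$ and $v\in L^2_TH^1_0$ solve $f_t+\dv(fv)=0$ after extension by zero. There is a finite measure $\pi$ on continuous paths, concentrated on absolutely continuous solutions $X:[0,T]\to\Omega$ of $X'=v(t,X)$, such that the image of $\pi$ under $X\mapsto X(t)$ is $f(t)dx$ for every $t$. For a.e.\ $(t,X)$,
\[
f(t,X(t))=f(0,X(0))\exp\Big(-\int_0^t\dv v(s,X(s))\,ds\Big).
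\]
\end{Lemma}
\begin{proof}
Since $f|v|^2$ is integrable, the superposition principle \cite[Theorem 8.2.1]{AGS} gives a measure on integral curves with the stated images. By Hardy's inequality $\int_0^T\!\int f|v|/\delta<\infty$. Hence $(|v|/\delta)(t,X(t))$ is integrable in time for a.e.\ path, and Gronwall's inequality keeps $\delta(X(t))$ positive.

Let $f_k$ be spatial mollifications of $f$. By the commutator lemma \cite{DL}, $(\partial_t+v\cdot\nabla)f_k\to-f\dv v$ in $L^1_TL^{3/2}$, and hence in $L^1(f\,dx\,dt)$. Apply the chain rule to $f_k(t,X(t))$ and pass to the limit in $L^1(\pi)$. We obtain
\[
f(t,X(t))=f(0,X(0))-\int_0^t(f\dv v)(s,X(s))\,ds .
\]
The coefficient $\dv v(\cdot,X)$ is integrable for a.e.\ path, so this linear equation gives the formula.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

We first couple the particles of the two flows. Apply Lemma \ref{paths} to $(\rho,u)$ and to $(r,U)$, and disintegrate the two measures with respect to the starting point $x_0$. This gives probability measures $\pi_{x_0}$ and $\pi'_{x_0}$. On pairs of paths $(X,Y)$ define
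\[
\mm=\int_{\Omega_0}\pi_{x_0}\otimes\pi'_{x_0}\,\min\{\rho_0,r_0\}(x_0)\,dx_0,\qquad \Omega_0=\{0<r_0/2\le\rho_0\le2r_0\}.
\]
Put
\[
\xi=X-Y,\qquad \zeta(t)=\int_0^t\big(\dv u(s,X)-\dv U(s,Y)\big)ds .
\]
On $\mathbb T^d$ we use lifts with $\xi(0)=0$. Let $\tau$ be the first time at which $|\xi|=\delta(Y)/4$ or $|\zeta|=1/4$, with $\tau=\infty$ if there is none. Let $\cG_t=\{\tau>t\}$ and
\[
Q(t)=\Big\|\frac{\xi}{\delta(Y)}\Big\|_{L^2(\mm)}+\|\xi\|_{L^6(\mm)}+\|\zeta\|_{L^2(\mm)},
\]
where the three functions are evaluated at time $\min\{t,\tau\}$. Finally, for $\alpha>0$ set
\begin{gather*}
F(t)=\cE(t)+\frac{Q(t)^2}{t}+\sqrt\ee+\alpha,\\
g(t)=1+\|u\|_{H^1}^2+\|\sqrt r\dot U\|_2^2+t\|\dot U\|_{H^1}^2+\|V\|_{2,4}+\|\tV\|_{2,4}.
\end{gather*}
Theorem \ref{main} will be deduced from the following estimate.

\begin{Theorem}\label{key}
Under the assumptions of Theorem \ref{main}, for every $0<\alpha\le\alpha_0$ and a.e.\ $t$,
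\[
\cE(t)+\frac{Q(t)^2}{t}+\int_0^t\|w\|_{H^1}^2ds\le C\big(\ee^{1/16}+\sqrt\alpha\big)+C\int_0^t\Big(g+\log\frac1\alpha\Big)\Big(\cE+\frac{Q^2}{s}\Big)ds .
\]
\end{Theorem}

Here $\alpha_0$ is given by Lemma \ref{trunc}, which applies to $Z$ by \eqref{b2} below. Estimates at a fixed time are understood to hold for a.e.\ $t$.

\subsection{Uniform estimates for the error system}

\begin{Lemma}\label{basic}
If $\ee_0$ is small, then $\|v\|_{H^1}\le C(\|\nabla v\|_2+\|\sqrt\rho v\|_2)$ for all $v\in H_0^1$, and
\begin{gather}
\|\rho\|_{L^\infty_TL^\gamma}+\|\sqrt\rho u\|_{L^\infty_TL^2}+\|\cE\|_{L^\infty(0,T)}+\|w\|_{L^2_TH^1}+\|g\|_{L^1(0,T)}\le C,\label{b1}\\
\|Z\|_{1,p}+\|Z^r\|_{1,p}\le Cp\quad(p\ge2),\qquad \|Z_t\|_6\le C\|u\|_{H^1},\qquad\|Z^r_t\|_6\le C,\label{b2}\\
\int r(s)|V(t)-V(s)|^2\le C|t-s|\qquad(s,t\in[0,T]).\label{b3}
\end{gather}
\end{Lemma}
\begin{proof}
By \eqref{data} the initial energy is bounded, and $\int\rho=\int\rho_0\ge c$. Hence \eqref{en} bounds $\|\rho\|_\gamma$, and the Poincar\'e inequality of the statement follows. The first part of \eqref{b2} is Lemma \ref{ell}(i). Together with \eqref{en}, \eqref{V} and \eqref{t0}, these facts give \eqref{b1}.

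Let $f\in L^{6/5}$ and $-L\psi=f$. By \eqref{Z}, $\int Z\cdot f=\int P_1(\rho)\dv\psi$. Since $W^{1,6/5}\subset L^2$,
\[
\Big|\frac d{dt}\int Z\cdot f\Big|=\Big|\int\big(P_1(\rho)u\cdot\nabla\dv\psi+b(\rho)\dv u\,\dv\psi\big)\Big|\le C\|u\|_{H^1}\|f\|_{6/5}.
\]
The same argument applies to $Z^r$, and \eqref{b2} is proved.

By \eqref{NS}, $(rU)_t$ is bounded in $(H_0^1)^*$ and $r_t$ is bounded in $(W^{1,6/5})^*$. With $v=U(t)-U(s)$ we get
\[
\int r(s)|v|^2=\int\big((rU)(t)-(rU)(s)\big)\cdot v-\int\big(r(t)-r(s)\big)U(t)\cdot v\le C|t-s|.
\]
This and \eqref{b2} give \eqref{b3}.
\end{proof}

Write $\rho(t)=\rho^g+\rho^b+\rho^i$. Here $\rho^g$ and $\rho^b$ are the densities of the images under $X(t)$ of $\mm|_{\cG_t}$ and $\mm|_{\{\tau\le t\}}$, and $\rho^i\ge0$ is the mass that was not coupled initially. Using $Y(t)$, write $r(t)=r^g+r^b+r^i$ in the same way. Outside $\Omega_0$ we have $\max\{\rho_0,r_0\}\le2|\rho_0-r_0|$. This and Chebyshev's inequality give
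\begin{equation}\label{mass}
\int(\rho^i+r^i)\le C\ee,\qquad \int\rho^b=\int r^b\le16Q^2 .
\end{equation}
By Lemma \ref{paths}, $\rho(X)/r(Y)=(\rho_0/r_0)(x_0)e^{-\zeta}$. On $\cG_t$ this ratio is at most $3$, so $\rho(X)<R$. Hence $\rho^g=0$ on $\{\rho\ge R\}$, and
\begin{equation}\label{push}
\int_{\cG_t}\big(f(X)+f(Y)\big)d\mm\le2R\int f\qquad(f\ge0).
\end{equation}
On $\Omega_0$ we have $\min\{\rho_0,r_0\}\log^2(\rho_0/r_0)\le|\rho_0-r_0|$. Therefore
\begin{equation}\label{logr}
\Big\|\log\frac{\rho(X)}{r(Y)}\Big\|_{L^2(\cG_t)}\le C\sqrt\ee+Q\le CF^{1/2}.
\end{equation}

\begin{Lemma}\label{dual}
We have
\begin{equation}\label{large}
\|\rho-\rho^g\|_2^2+\|r-r^g\|_2^2+\int_{\{\rho\ge R\}}\rho^\gamma\le CF .
\end{equation}
If $B$ is Lipschitz on $[0,\infty)$ and $B(0)=0$, then
\begin{equation}\label{neg}
\Big|\int\big(B(\rho)-B(r)\big)\phi\Big|\le C_BF^{1/2}\min\big\{\|\phi\|_{1,6/5},\ \|\phi\|_2+\|\delta\nabla\phi\|_2\big\}.
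\end{equation}
\end{Lemma}
\begin{proof}
On $\{\rho\ge R\}$ we have $\rho=\rho^b+\rho^i$. So the last term of \eqref{large} is bounded by \eqref{P2} and \eqref{mass}. On the same set $\rho^2\le\rho^\gamma$. Elsewhere $(\rho-\rho^g)^2\le R(\rho^b+\rho^i)$, and likewise for $r$. This proves \eqref{large}.

The function $\beta(s)=B(s)/s$ is bounded, and it is Lipschitz as a function of $\log s$. The integral in \eqref{neg} equals
\[
\begin{aligned}
&\int\big((\rho-\rho^g)\beta(\rho)-(r-r^g)\beta(r)\big)\phi+\int_{\cG_t}\big(\beta(\rho(X))-\beta(r(Y))\big)\phi(X)\,d\mm\\
&\qquad+\int_{\cG_t}\beta(r(Y))\big(\phi(X)-\phi(Y)\big)d\mm .
\end{aligned}
\]
By \eqref{push}--\eqref{large}, the first two terms are at most $CF^{1/2}\|\phi\|_2$. For the third, combine \eqref{push} with \eqref{pw1} and the $L^6$ norm of $\xi$, or with \eqref{pw2} and the $L^2$ norm of $\xi/\delta(Y)$. This gives
\begin{equation}\label{disp}
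\int_{\cG_t}|\phi(X)-\phi(Y)|\,d\mm\le CQ\min\big\{\|\nabla\phi\|_{6/5},\|\delta\nabla\phi\|_2\big\},
\end{equation}
and \eqref{neg} follows.
\end{proof}

\begin{Lemma}\label{Lz}
We have
\begin{equation}\label{z1}
\|z\|_6+\|z/\delta\|_2+\|H[q]\|_2+\|\curl z\|_2\le CF^{1/2}.
\end{equation}
For $t>t_0$, the field $\dot z=z_t+U\cdot\nabla z$ satisfies
\begin{equation}\label{z2}
\|\dot z\|_{3/2}\le C\|w\|_{H^1}+C(gF)^{1/2},\qquad\|\dot z\|_3\le Cg^{1/2}.
\end{equation}
\end{Lemma}
\begin{proof}
If $-L\psi=f$, then $\int z\cdot f=\int q\dv\psi$. For $f\in L^{6/5}$, the first bound in \eqref{neg} gives the estimate of $\|z\|_6$. For $f=k/\delta$ with $k\in L^2$, Hardy's inequality gives $\|\psi\|_{H^1}\le C\|k\|_2$. Interior estimates on Whitney balls then give $\|\delta\nabla^2\psi\|_2\le C\|k\|_2$. The second bound in \eqref{neg} now yields the estimate of $\|z/\delta\|_2$.

By Lemma \ref{ell}(ii) and \eqref{neg},
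\[
\Big|\int H[q]k\Big|=\Big|\int qH[k]\Big|\le CF^{1/2}\|k\|_2 .
\]
Since $\curl z$ is harmonic, its value at $x$ equals its average against a smooth radial kernel of radius comparable to $\delta(x)$. An integration by parts gives $|\curl z|\le CM(z/\delta)$. This proves \eqref{z1}.

The second bound in \eqref{z2} follows from \eqref{b2}. For the first, let $\|f\|_3\le1$ and $-L\psi=f$. Put $\phi=\dv\psi$ and $\varpi_{ij}=\partial_j\psi_i-\partial_i\psi_j$. Then
\[
(L\psi)_i=\nu\partial_i\phi+\mu\partial_j\varpi_{ij},\qquad\|\phi\|_{1,3}+\|\varpi\|_{1,3}\le C .
\]
By \eqref{err}$_3$ we have $\int\dot z\cdot f=I_1+I_2+I_3$, where
\begin{gather*}
I_1=\int\big(qU\cdot\nabla\phi-(U\cdot\nabla z)\cdot L\psi\big),\qquad I_2=\int P_1(\rho)(w+z)\cdot\nabla\phi,\\
I_3=\int\big(b(\rho)\dv u-b(r)\dv U\big)\phi .
\end{gather*}
On $\mathbb T^d$ the mean of $f$ adds a term bounded by $C|\int z\dv U|\le CF^{1/2}$.

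In $I_1$ we substitute $q=\nu\dv z-H[q]$ and use the identities
\begin{align*}
U_i\dv z-U_k\partial_kz_i&=\partial_k(U_iz_k-U_kz_i)+z_i\dv U-z_k\partial_kU_i,\\
U_k\partial_kz_i&=\partial_i(U\cdot z)+U_k(\partial_kz_i-\partial_iz_k)-z_k\partial_iU_k .
\end{align*}
The products $U_iz_k$ belong to $H_0^1$. So the first term on the right of the first identity is orthogonal to $\partial_i\phi$, and the first term on the right of the second is orthogonal to $\partial_j\varpi_{ij}$. Thus
\[
I_1=\int\big(\nu z\dv U-\nu z\cdot\nabla U-H[q]U\big)\cdot\nabla\phi-\mu\int\big(U_k(\partial_kz_i-\partial_iz_k)-z_k\partial_iU_k\big)\partial_j\varpi_{ij}.
\]
By \eqref{z1}, $|I_1|\le C\|U\|_{H^1}F^{1/2}\le CF^{1/2}$. Clearly $|I_2|\le C(\|w\|_{H^1}+F^{1/2})$. By \eqref{err}$_2$,
\[
\nu I_3=\int b(\rho)\big(\nu\dv w+H[q]\big)\phi+\int\big((bP_1)(\rho)-(bP_1)(r)\big)\phi+\int\big(b(\rho)-b(r)\big)\Gamma\phi .
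\]
The first two terms are at most $C(\|w\|_{H^1}+F^{1/2})$. In the third, write $\Gamma=\nu\dv V+h$ with $h=H[P(r)]$. Apply \eqref{neg} to each part, using
\[
\|\phi\dv V\|_{1,6/5}\le C\|V\|_{H^2}\le Cg^{1/2},\qquad \|\phi h\|_2+\|\delta\nabla(\phi h)\|_2\le C\|\phi\|_{1,3}\|h\|_6\le C .
\]
This proves \eqref{z2}.
\end{proof}

\begin{Lemma}\label{LQ}
We have $Q(t)^2\le Ct$. Moreover, there is a constant $C_1$ such that
\begin{equation}\label{Qest}
\frac{Q(t)^2}t+\frac12\int_0^t\frac{Q^2}{s^2}ds\le C_1\int_0^t\|w\|_{H^1}^2ds+Ct_0+C\int_0^t\Big(g+\log\frac1\alpha\Big)F\,ds .
\end{equation}
\end{Lemma}
\begin{proof}
Let $\Lambda=N\log(1/\alpha)$ and $f_0=(M\nabla Z^r-\Lambda)_+$. By \eqref{b2} and \eqref{exp}, we can fix $N$ so that $\|f_0\|_6\le C\alpha$. Also
\[
M\nabla U+MH[P(r)]\le C(g+\Lambda+f_0).
\]
Put $\Sigma=g+\Lambda+f_0(X)+f_0(Y)$. On $\cG_t$ the numbers $\delta(X)$ and $\delta(Y)$ are comparable. The pointwise Hardy inequality gives $|\frac d{dt}\delta(Y)|\le C\Sigma\delta(Y)$. Using \eqref{pw1}, \eqref{pw3} and \eqref{err}$_2$, we find on $\cG_t$
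\begin{align*}
|\xi'|&\le|u-U|(X)+C\Sigma|\xi|,\\
\Big|\Big(\frac\xi{\delta(Y)}\Big)'\Big|&\le C\frac{|u-U|}\delta(X)+C\Sigma\frac{|\xi|}{\delta(Y)},\\
|\zeta'|&\le C\big(|\nabla(w+\tV-V)|+|H[q]|\big)(X)+C\Big|\log\frac{\rho(X)}{r(Y)}\Big|\\
&\quad+C|\xi|\big(M\nabla^2V(X)+M\nabla^2V(Y)\big)+C\Sigma\frac{|\xi|}{\delta(Y)} .
\end{align*}
Take the norms in $L^6(\cG_t)$, $L^2(\cG_t)$ and $L^2(\cG_t)$ respectively, and use \eqref{push}. The terms containing $f_0$ contribute at most $C\alpha$, because $|\xi|\le\delta(Y)/4$. The term containing $\nabla^2V$ contributes at most $C\|\xi\|_{L^6(\cG_t)}\|\nabla^2V\|_3\le CgQ$. For the other terms use \eqref{err}$_1$, Hardy's inequality, \eqref{logr} and \eqref{z1}. The left-hand sides of \eqref{logr} and \eqref{z1} are also bounded by a constant. By Minkowski's inequality, $Q$ is absolutely continuous and
\begin{equation}\label{Qp}
Q'\le C\big(\|w\|_{H^1}+1_{\{t<t_0\}}+\min\{F^{1/2},1\}\big)+C(g+\Lambda)Q,\qquad Q(0)=0 .
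\end{equation}
Taking $\alpha=\alpha_0$, Gronwall's inequality gives $Q(t)\le C\int_0^t(1+\|w\|_{H^1})ds$. Hence $Q^2/t$ is bounded and tends to $0$ as $t\to0$. For general $\alpha$, \eqref{Qp} and Young's inequality give
\[
\Big(\frac{Q^2}t\Big)'=\frac{2QQ'}t-\frac{Q^2}{t^2}\le-\frac{Q^2}{2t^2}+C_1\|w\|_{H^1}^2+C1_{\{t<t_0\}}+C(g+\Lambda)F .
\]
Integration yields \eqref{Qest}.
\end{proof}

\subsection{Proof of Theorem \ref{key}}
Let $Z^\alpha$ be the truncation of $Z$ from Lemma \ref{trunc}. We use the test function
\[
\varphi=\tV+SZ^\alpha=\tU-\Theta,\qquad\Theta=\Theta_1+\Theta_2,\qquad \Theta_1=Z-SZ,\qquad\Theta_2=S(Z-Z^\alpha).
\]
It belongs to $\cT$, because $V_t=\dot U-U\cdot\nabla U-Z^r_t\in L^2(t_0,T;L^2)$ by \eqref{V} and \eqref{b2}. Put $v=u-\varphi=w+\Theta$.

We have $\sqrt\ep\|Z\|_{H^2}\le C\sqrt\ep\|\nabla\rho\|_2\le CF^{1/2}$. So Lemmas \ref{heat} and \ref{trunc} give
\begin{equation}\label{Th}
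\|\Theta_1\|_{H^1}\le CF^{1/2},\qquad\|\Theta_2\|_{L^2_TH^1}\le C\alpha,\qquad\sup_{[0,T]}\|\Theta\|_4\le C(\sqrt\ep+\alpha).
\end{equation}
Since $\|\sqrt\rho\|_4\le C$, it follows that
\begin{equation}\label{rv}
\|\sqrt\rho\,\Theta\|_2^2\le C(\ep+\alpha^2),\qquad\|\sqrt\rho v\|_2^2\le C\min\{F,1\}.
\end{equation}

\begin{Lemma}\label{rel}
For a.e.\ $t$,
\begin{equation}\label{relen}
\frac12\cE(t)+\int_0^ta(w,w)\,ds\le C(\sqrt\ee+\alpha)+\int_0^t(J_1+J_2+J_3)\,ds,
\end{equation}
where
\begin{align*}
J_1&=-a(\tV,v)-\int\rho(\tU_t+u\cdot\nabla\tU)\cdot v,\\
J_2&=-a(w,\Theta)+\int\rho(\Theta_t+u\cdot\nabla\Theta)\cdot v,\\
J_3&=-\int P_2(\rho)\dv\varphi-\cK(\varphi)-\langle\cR,\nabla\varphi\rangle .
\end{align*}
\end{Lemma}
\begin{proof}
The continuity equation gives
\[
\frac d{dt}\int\frac12\rho|\varphi|^2=\int\rho\varphi\cdot(\varphi_t+u\cdot\nabla\varphi),\qquad\frac d{dt}\int\Pi_1(\rho)=-\int P_1(\rho)\dv u .
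\]
For the second identity, renormalize with the Lipschitz function $\Pi_1(\cdot+\kappa)$ and let $\kappa\downarrow0$.

Let $\cE_\varphi$ be defined as $\cE$, with $v$ in place of $w$. Its value $\cE_\varphi(0)$ is computed from the data, with no defect. Combining the two identities with \eqref{en} and \eqref{mom}, and using that $\sigma$ is bounded, we get
\[
\cE_\varphi(t)+\int_0^t\Big[a(u,v)-\int P_1(\rho)\dv v\Big]ds\le\cE_\varphi(0)+C\sqrt\ep+\int_0^t\Big[J_3-\int\rho(\varphi_t+u\cdot\nabla\varphi)\cdot v\Big]ds .
\]
By \eqref{Z}, the bracket on the left equals $a(u-Z,v)=a(w,w)+a(w,\Theta)+a(\tV,v)$. By \eqref{rv}, $\cE\le2\cE_\varphi+C(\ep+\alpha^2)$.

It remains to bound $\cE_\varphi(0)$. We have
\[
u_0-\varphi(0)=(u_0-U_0)+(V(0)-V(t_0))-z(0)+\Theta(0).
\]
Here $\|z(0)\|_4\le C\|\rho_0-r_0\|_2\le C\ee$. By \eqref{b3}, $\int\rho_0|V(0)-V(t_0)|^2\le C(t_0+\ee)$. By \eqref{P2} and the choice of $R$, $\int\Pi_2(\rho_0)\le C\|\rho_0-r_0\|_\gamma^\gamma$. Together with \eqref{Th}, this gives $\cE_\varphi(0)\le C(\sqrt\ee+\alpha)$.
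\end{proof}

In the next two lemmas $\eta\in(0,1)$ is arbitrary, and
\[
W=\|w\|_{H^1}^2+\|v\|_{H^1}^2+\frac{Q^2}{t^2}.
\]

\begin{Lemma}\label{LJ1}
We have $\displaystyle\int_0^tJ_1\,ds\le\eta\int_0^tW\,ds+C_\eta\ee^{1/16}+C_\eta\int_0^tgF\,ds$.
\end{Lemma}
\begin{proof}
For $t<t_0$ we have $\tU_t=Z_t$. By \eqref{b1}, \eqref{b2} and \eqref{rv},
\[
|J_1|\le C\|v\|_{H^1}+C\|Z_t+u\cdot\nabla Z\|_4+C\|\nabla V(t_0)\|_\infty\le\eta W+C_\eta\big(\|u\|_{H^1}+t_0^{-7/8}\big).
\]
The integral of the last term over $(0,t_0)$ is at most $C_\eta t_0^{1/8}\le C_\eta\ee^{1/16}$.

For $t>t_0$ we have $\tU=U+z$ and $a(V,v)=-\int r\dot U\cdot v$. Hence
\[
J_1=\int(r-\rho)\dot U\cdot v-\int\rho\dot z\cdot v-\int\rho\big((w+z)\cdot\nabla\tU\big)\cdot v=:J_{11}+J_{12}+J_{13}.
\]
In $J_{11}$ we split both densities into their three parts. By \eqref{disp} and $\|r^b\|_2\le CQ$,
\[
\Big|\int(r^g-\rho^g+r^b)\dot U\cdot v\Big|\le CQ\|\dot U\|_{H^1}\|v\|_{H^1}\le C(gFW)^{1/2}.
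\]
Interpolation between $L^1$ and $L^2$ gives $\|\rho^i\|_{3/2}+\|r^i\|_{3/2}\le C\ee^{1/3}$. So
\[
\Big|\int(r^i-\rho^i)\dot U\cdot v\Big|\le C\ee^{1/3}\|\dot U\|_{H^1}W^{1/2}.
\]
For the remaining part we use H\"older's inequality with \eqref{mass}, \eqref{large} and \eqref{rv}:
\[
\begin{aligned}
\int\rho^b|\dot U||v|&\le\|\dot U\|_6\|\rho^b\|_1^{1/4}\|\rho^b\|_2^{1/2}\|\sqrt\rho v\|_2^{1/2}\|v\|_6^{1/2}\\
&\le C\sqrt t\,\|\dot U\|_{H^1}\Big(\frac Qt\Big)^{1/2}F^{1/2}\|v\|_{H^1}^{1/2}\le C(gFW)^{1/2}.
\end{aligned}
\]
In $J_{12}$ we separate the sets $\{\rho<R\}$ and $\{\rho\ge R\}$. Note that
\[
\|\rho v1_{\{\rho<R\}}\|_3\le C\|\sqrt\rho v\|_2^{1/2}\|v\|_6^{1/2}\le C(FW)^{1/4}.
\]
Then \eqref{z2} and \eqref{large} give
\[
|J_{12}|\le C\big(W^{1/2}+(gF)^{1/2}\big)(FW)^{1/4}+C(gFW)^{1/2}.
\]
Finally, by \eqref{z1} and \eqref{b2},
\[
\begin{aligned}
|J_{13}|&\le\|\sqrt\rho v\|_2\big(\|\nabla V\|_\infty\|\sqrt\rho(w+z)\|_2+\|\sqrt\rho\|_4\|w+z\|_6\|\nabla Z\|_{12}\big)\\
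&\le CgF+C(FW)^{1/2}.
\end{aligned}
\]
Young's inequality now yields $J_1\le\eta W+C_\eta gF+C_\eta\ee^{2/3}\|\dot U\|_{H^1}^2$ for $t>t_0$. The integral of the last term over $(t_0,T)$ is at most $C_\eta\ee^{2/3}/t_0\le C_\eta\ee^{1/6}$.
\end{proof}

\begin{Lemma}\label{LJ2}
We have $\displaystyle\int_0^t(J_2+J_3)\,ds\le\eta\int_0^tW\,ds+C_\eta\alpha+C_\eta\int_0^t\Big(g+\log\frac1\alpha\Big)F\,ds$.
\end{Lemma}
\begin{proof}
The term $a(w,\Theta)$ is controlled by \eqref{Th} and Young's inequality.

Since $\rho\in L^\infty_TH^1$, we have $\partial_tP_1(\rho)=-P_1'(\rho)(u\cdot\nabla\rho+\rho\dv u)$ a.e. By Lemmas \ref{heat} and \ref{ell},
\[
\|\partial_t\Theta_1\|_{3/2}\le C\sqrt\ep\|\nabla Z_t\|_{3/2}\le C\sqrt\ep(1+\|\nabla\rho\|_2)\|u\|_{H^1}\le C(gF)^{1/2}.
\]
By \eqref{Th}, $\|u\cdot\nabla\Theta_1\|_{3/2}$ obeys the same bound. By \eqref{b2}, $\|(\partial_t+u\cdot\nabla)\Theta_1\|_3\le Cg^{1/2}$. Use the $L^{3/2}$ bounds on $\{\rho<R\}$, and the $L^3$ bound with \eqref{large} on $\{\rho\ge R\}$. This gives
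\[
\int\rho|(\partial_t+u\cdot\nabla)\Theta_1||v|\le C(gFW)^{1/2}.
\]
Next, $\|\rho v\|_{4/3}\le C$ by \eqref{rv}. Hence Lemmas \ref{heat} and \ref{trunc} give
\[
\int_0^T\!\!\int\rho|(\partial_t+u\cdot\nabla)\Theta_2||v|\,dt\le C\int_0^T\big(\|\partial_t\Theta_2\|_4+\|u\|_6\|\nabla\Theta_2\|_{12}\big)dt\le C\alpha .
\]
This settles $J_2$.

For $J_3$, we use \eqref{P2}, \eqref{large}, the bound on $\cR$ and $\sqrt\ep\le F$ to get
\[
|J_3|\le C\|\nabla\varphi\|_\infty F+CF^{1/2}\sqrt\ep\,\|\rho\nabla^2\varphi\|_2,\qquad\|\nabla\varphi\|_\infty\le C\Big(g+\log\frac1\alpha\Big).
\]
The second derivatives of $\varphi=\tV+SZ^\alpha$ are estimated in three pieces:
\begin{align*}
\sqrt\ep\|\rho\nabla^2\tV\|_2&\le C\sqrt\ep\|\rho\|_{H^1}\|\tV\|_{2,4}\le CgF^{1/2},\\
\sqrt\ep\|1_{\{\rho<R\}}\rho\nabla^2SZ^\alpha\|_2&\le C\sqrt\ep\|Z\|_{H^2}+C\|\nabla(Z-Z^\alpha)\|_2\le CF^{1/2}+C\|\nabla(Z-Z^\alpha)\|_2,\\
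\sqrt\ep\|1_{\{\rho\ge R\}}\rho\nabla^2SZ^\alpha\|_2&\le CF^{1/2}\|\nabla Z^\alpha\|_\infty\le CF^{1/2}\log\frac1\alpha .
\end{align*}
Thus $|J_3|\le C(g+\log\frac1\alpha)F+C\|\nabla(Z-Z^\alpha)\|_2^2$. The last term has time integral at most $C\alpha^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
By Lemma \ref{basic}, $a(w,w)\ge c\|w\|_{H^1}^2-C\cE$. By \eqref{Th},
\[
\int_0^t\|v\|_{H^1}^2ds\le2\int_0^t\|w\|_{H^1}^2ds+C\int_0^tF\,ds+C\alpha^2 .
\]
Insert Lemmas \ref{LJ1} and \ref{LJ2} into \eqref{relen}, and fix $\eta$ small. We obtain
\[
\cE(t)+(C_1+1)\int_0^t\|w\|_{H^1}^2ds\le\frac12\int_0^t\frac{Q^2}{s^2}ds+C(\ee^{1/16}+\alpha)+C\int_0^t\Big(g+\log\frac1\alpha\Big)F\,ds .
\]
Add \eqref{Qest}. The integrals of $Q^2/s^2$ are finite and cancel. It remains to remove $\sqrt\ee+\alpha$ from $F$. These terms contribute at most $C(\sqrt\ee+\alpha)\log(1/\alpha)$. If $\alpha\ge\ee$, this is bounded by $C(\ee^{1/16}+\sqrt\alpha)$, and the theorem follows. We may assume $\ee_0\le\alpha_0$. The case $\alpha<\ee$ then follows from the case $\alpha=\ee$, since $\log(1/\ee)\le\log(1/\alpha)$ and $\sqrt\ee\le\ee^{1/16}$.
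\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put
\[
y(t)=\ee^{1/16}+\esssup_{0<s<t}\Big(\cE(s)+\frac{Q(s)^2}s\Big)+\int_0^t\|w\|_{H^1}^2ds .
\]
This function is nondecreasing and independent of $\alpha$. By Lemmas \ref{basic} and \ref{LQ}, $y\le C$. Theorem \ref{key} gives, for all $t\in(0,T]$ and all $\alpha\in(0,\alpha_0]$,
\[
y(t)\le C_2\big(\ee^{1/16}+\sqrt\alpha\big)+C_2\int_0^t\Big(g+\log\frac1\alpha\Big)y\,ds .
\]
Choose $C_3\ge2C_2$ so large that $\hat y=y/C_3$ satisfies $\hat y^2\le\alpha_0$. In particular $\hat y<1/e$. For a given $t$ take $\alpha=\hat y(t)^2$. Then $C_2\sqrt\alpha\le y(t)/2$, and $\log(1/\alpha)\le2\log(1/\hat y(s))$ for $s\le t$. Therefore
\[
\hat y(t)\le\ee^{1/16}+C\int_0^tg\,\hat y\log\frac1{\hat y}\,ds .
\]
Osgood's lemma \cite[Lemma 3.4]{BCD} yields
\[
\hat y(t)\le\ee^{\frac1{16}\exp(-C\int_0^tg\,ds)} .
\]
By \eqref{b1} there is $\theta\in(0,1/32]$, independent of $\ep$ and of $(\rho,u)$, such that $y(T)\le C\ee^{2\theta}$. From now on take $\alpha=\ee$, so that $F^{1/2}\le C\ee^\theta$.

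The bounds on $\ep\|\nabla\rho\|_2^2$ and $\cD$ in \eqref{res1} are contained in the bound on $y$. The bound on $\|\rho-r\|_{(H^1)^*}$ follows from \eqref{neg} with $B(s)=s$. For the velocity we use \eqref{err}$_1$ and \eqref{z1}. The field $\tV-V$ is bounded in $H^1$ and vanishes for $t>t_0$. For $t<t_0$, \eqref{b3} and \eqref{neg} give
\[
\int\rho|\tV-V|^2\le\int r|\tV-V|^2+CF^{1/2}\le C\ee^\theta .
\]
This proves \eqref{res1}.

Finally, for any $f\in H^1$,
\[
\|\rho-r\|_2^2=\int(\rho^2-r^2)-2\int(\rho-r)f-2\int(\rho-r)(r-f).
\]
The first integral is at most $C\ee^\theta$, by \eqref{large} and by \eqref{neg} with $B(s)=s\min\{s,R\}$ and $\phi=1$. The second is bounded by $C\ee^\theta\|f\|_{H^1}$. Apply Young's inequality to the third and minimize over $f$. We get $\|\rho-r\|_2^2\le C\omega(\ee^\theta)$. Since $\|z\|_{H^1}\le C\|\rho-r\|_2$ and $\omega(h)\ge h$, the velocity bound in \eqref{res2} follows from \eqref{err}$_1$. \qed

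\appendix
\section{Construction of dissipative solutions}\label{app}
We prove Proposition \ref{exNSK} by a Galerkin scheme for the velocity. In this appendix constants may depend on $\ep$ and the data.

Let $X_n$ be the span of the first $n$ vector-valued Dirichlet (or periodic) eigenfunctions of $-\Delta$. Along a sequence $n\to\infty$, choose smooth $\rho_{0,n}>0$ and $u_{0,n}\in X_n$ with $\rho_{0,n}\to\rho_0$ in $H^1\cap L^\gamma$ and $\sqrt{\rho_{0,n}}u_{0,n}\to\sqrt{\rho_0}u_0$ in $L^2$.

Given $u_n\in C([0,T'];X_n)$, solve the continuity equation by characteristics. The solution $\rho_n$ is positive and smooth in $x$. As an element of $C([0,T'];C^1(\overline\Omega))$, it depends on $u_n$ in a locally Lipschitz way, with constant $O(T')$. The contraction principle therefore gives a local solution of \eqref{mom} with $\cR=0$ and test functions in $X_n$.

Since $\partial_t\rho_n=-\rho_n\dv u_n$ on $\partial\Omega$, a direct computation gives
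\[
\frac d{dt}\Big(\frac\ep2\int|\nabla\rho_n|^2+\sqrt\ep\int_{\partial\Omega}\sigma(\rho_n)\Big)=-\cK(u_n).
\]
Testing with $u_n$ yields \eqref{en} with equality and $\cD=0$. This bounds $u_n$ in $L^2(0,T';X_n)$. For fixed $n$ it follows that $\rho_n$ stays smooth and bounded away from zero, and that $u_n$ stays bounded. So the solution extends to $[0,T]$.

Uniformly in $n$, the energy bounds $\rho_n$ in $L^\infty_T(H^1\cap L^\gamma)$ and $u_n$ in $L^2_TH^1$. It also bounds $\partial_t\rho_n$ in $L^2_TL^{3/2}$ and $\rho_nu_n$ in $L^\infty_TL^{12/7}$. Along a subsequence, $u_n\rightharpoonup u$ in $L^2_TH_0^1$ and $\rho_n\to\rho$ in $C([0,T];H^s)$ for every $s<1$. Hence the boundary terms converge, and $\rho_n\nabla\rho_n\to\rho\nabla\rho$ weakly-$*$ in $L^\infty_TL^{4/3}$.

The Galerkin equations give $\rho_nu_n\to\rho u$ in $C_w([0,T];L^{12/7})$, and hence strongly in $L^2_TH^{-1}$. Therefore $\rho_nu_n\otimes u_n\rightharpoonup\rho u\otimes u$ in $L^2_TL^{4/3}$.

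After a further extraction we have, weakly-$*$ in the dual of $L^1_TC(\overline\Omega)$,
\[
\ep\nabla\rho_n\otimes\nabla\rho_n\to\ep\nabla\rho\otimes\nabla\rho+\mathcal M,\qquad\Pi(\rho_n)\to\Pi(\rho)+\mathfrak n,\qquad P(\rho_n)\to P(\rho)+(\gamma-1)\mathfrak n .
\]
Here $\mathcal M$ is positive semidefinite and $\mathfrak n\ge0$. The last limit holds because $P(s)-(\gamma-1)\Pi(s)=o(s^\gamma)$ as $s\to\infty$. Set
\[
\cR=\mathcal M+\Big(\frac12\operatorname{tr}\mathcal M+(\gamma-1)\mathfrak n\Big)\mathbb I,\qquad\cD=\Big(\frac12\operatorname{tr}\mathcal M+\mathfrak n\Big)(\overline\Omega).
\]
Then $|\cR|(\overline\Omega)\le3\gamma\cD$. Inequality \eqref{en} follows by lower semicontinuity, and \eqref{mom} holds for $\varphi\in C^1([0,T];X_n)$ and every $n$. The union of the $X_n$ is dense in $W^{2,4}\cap H_0^1$. This and mollification in time extend \eqref{mom} to all $\varphi\in\cT$. \qed

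\end{document}
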